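\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Td}{\mathbb{T}_d}
\newcommand{\dist}{\mathrm{dist}}

\title{A Short Proof of Strong Spatial Mixing for Colorings on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efthymiou, Galanis, Hayes, \v{S}tefankovi\v{c} and Vigoda (2019) proved that
proper $q$-colorings of the $(d+1)$-regular tree have strong spatial mixing
when $q\geq 1.59d+\beta$, for an absolute constant $\beta$. Their proof, like
the later proof of Chen, Liu, Mani and Moitra (2023), bounds the operator norm
of a Jacobian of the tree recursion. We give a self-contained proof of about
one page, with $\beta=4$ and an explicit decay rate. It compares the two
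boundary conditions directly in Hellinger distance, using a union bound, an
inequality about two unit vectors, and the fact that $te^{-t}\leq 1/e$.
A separate final section refines the argument to cover all $q\geq d+3$.
\end{abstract}

\section{Introduction}

Take a uniformly random proper $q$-coloring of a tree of maximum degree $d+1$,
and prescribe the colors of some vertices in two different ways. How well can
the color of the root tell the two prescriptions apart? Weak spatial mixing
(WSM) says that it hardly can when all the prescribed vertices are far away.
Strong spatial mixing (SSM) asks for the same conclusion when only the vertices
on which the prescriptions \emph{differ} are far away. The stronger property is
the one used by correlation-decay algorithms such as that of
Weitz~\cite{Weitz}. It is harder to prove, because prescribed vertices near the
root can keep the marginals far from uniform.

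On the infinite $(d+1)$-regular tree $\Td$, Jonasson~\cite{Jonasson} proved WSM
in the optimal range $q\geq d+2$. For SSM, the results
of~\cite{GMP,GS,GKM} need about $1.763d$ colors. Efthymiou, Galanis, Hayes,
\v{S}tefankovi\v{c} and Vigoda~\cite{EGHSV} lowered the constant to $1.59$.
They combined a gradient analysis that tracks blocked colors, a norm inequality
for a nonsymmetric matrix, and upper and lower bounds on marginals.

Chen, Liu, Mani and Moitra~\cite{CLMM} then proved SSM for $q\geq d+4$. They
also gave a shorter proof for $q\geq d+1+3\sqrt{d+1}$, which is the simplest
earlier route to the theorem of~\cite{EGHSV} that we know. It conjugates the
tree recursion by a potential of Lu and Yin~\cite{LY}, with derivative
$1/(\sqrt{p}\,(1-p))$, and bounds the $L^2$ operator norm of the resulting
Jacobian. A separate general theorem turns this infinitesimal bound into SSM.
Bencs, Berrekkal and Regts~\cite{BBR} developed a parallel argument for the
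antiferromagnetic Potts model, using square roots of ratios of partition
functions. As reported in~\cite{Distributed}, D'Ambrosio has announced SSM for
$q\geq d+2$; we have not seen that proof.

The purpose of this paper is to give an elementary proof of the theorem
of~\cite{EGHSV}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
If $q\geq 1.59d+4$, then proper $q$-colorings of $\Td$ have strong spatial
mixing, with an exponential rate that does not depend on $q$ or $d$.
\end{theorem}

The same proof gives exponential decay whenever $q>(1+1/e)(d+1)+2$, where
$1+1/e\approx 1.368$.

Square-root coordinates, the $L^2$ norm, and the factor $1/e$ that they produce
come from~\cite{CLMM,BBR}. Our simplification is to avoid differentiating the
tree recursion as a whole. The recursion first takes a product for each color
and then normalizes, and only the normalization couples different colors. After
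taking square roots, normalization is radial projection to the unit sphere,
which is controlled by the lengths of the two given vectors alone. So there is
no Jacobian matrix to estimate, and no marginal has to be bounded along a path
between the two boundary conditions. What remains is a scalar Lipschitz bound
for one color at a time. The only estimate on marginals that we need is the
union bound.

Section~\ref{sec:definitions} states the theorem formally.
Section~\ref{sec:approach} derives a one-step contraction from two lemmas,
which are proved in Sections~\ref{sec:normalize} and~\ref{sec:product}.
Section~\ref{sec:main} finishes the proof. Section~\ref{sec:fewer}, which is
not needed for Theorem~\ref{thm:informal}, shows that the approach also
reaches $q\geq d+3$.

\section{Definitions}\label{sec:definitions}

For a finite graph $G=(V,E)$, let $\mu_G$ be the uniform distribution on its
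proper colorings $\sigma:V\to[q]$. For $\Lambda\subseteq V$, a map
$\eta:\Lambda\to[q]$ is \emph{extendible} if it is the restriction
$\sigma_\Lambda$ of some proper coloring $\sigma$.

\begin{definition}\label{def:ssm}
Let $\zeta:\mathbb{Z}_{\geq0}\to[0,1]$ and put $\zeta(\infty)=0$. The
$q$-colorings of $G$ have \emph{SSM with decay rate $\zeta$} if
\[
\big|\mu_G(\sigma_\rho=c\mid\sigma_\Lambda=\eta)
-\mu_G(\sigma_\rho=c\mid\sigma_\Lambda=\eta')\big|
\leq\zeta\big(\dist(\rho,\Delta)\big)
\]
for all $\rho\in V$, $c\in[q]$, $\Lambda\subseteq V$ and extendible
$\eta,\eta':\Lambda\to[q]$, where
$\Delta=\{u\in\Lambda:\eta(u)\neq\eta'(u)\}$. For an infinite graph, this is
required of every finite subgraph, with the same $\zeta$.
\end{definition}

The following is the main theorem of~\cite{EGHSV}, with all constants made
explicit.

\begin{theorem}\label{thm:main}
For all positive integers $q,d$ with $q\geq1.59d+4$, the $q$-colorings of $\Td$
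have SSM with decay rate $\zeta(\ell)=\min\{1,\,2(4/5)^{\ell}\}$.
\end{theorem}

\section{Proof Approach}\label{sec:approach}

Fix a finite subgraph $T$ of $\Td$, and fix $\rho,\Lambda,\eta,\eta',\Delta$ as
in Definition~\ref{def:ssm}. Different components are colored independently, so
we may assume that $T$ is a tree. Root it at $\rho$; every vertex then has at
most $d+1$ children. Call the vertices of $\Lambda$ \emph{frozen}.

Let $T_v$ be the subtree formed by $v$ and its descendants. Let $\pi_v$ be the
law of the color of $v$ in a uniform proper coloring of $T_v$ that agrees with
$\eta$. Such colorings exist because $\eta$ is extendible. Throughout, a prime
denotes the corresponding quantity for $\eta'$. We track the squared Hellinger
distance
\[
H_v:=\big\|\sqrt{\pi_v}-\sqrt{\pi'_v}\big\|^2\leq 2,
\]
where square roots are taken entrywise and $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}\label{thm:contraction}
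Suppose that $s:=q-d-1\geq2$. If $v$ is not frozen and none of its children
$v_1,\dots,v_k$ lies in $\Delta$, then
\[
H_v\leq\frac{s}{e(s-1)^2}\sum_{i=1}^k H_{v_i}.
\]
\end{theorem}

\subsection{The two main lemmas}

Let $v$ be any non-frozen vertex, with children $v_1,\dots,v_k$. Counting the
colorings of $T_v$ according to the color of $v$ gives the tree recursion
\begin{equation}\label{eq:recursion}
\pi_v(c)=\frac{w_v(c)}{Z_v},\qquad\text{where}\quad
w_v(c)=\prod_{i=1}^k\big(1-\pi_{v_i}(c)\big),\quad
Z_v=\sum_{c\in[q]}w_v(c).
\end{equation}
By the union bound, $w_v(c)\geq1-\sum_i\pi_{v_i}(c)$. Summing over $c$, and
using $w_v(c)\leq1$, we get
\begin{equation}\label{eq:union}
Z_v\geq q-k\geq s\qquad\text{and}\qquad \pi_v(c)\leq 1/Z_v\leq 1/s.
\end{equation}
The same bounds hold for $\eta'$.

Each of the two operations in~\eqref{eq:recursion} has its own lemma. The
first, for the normalization, is a standard fact of Euclidean geometry
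(compare~\cite{DW}).

\begin{lemma}\label{lem:normalize}
For nonzero $a,b\in\mathbb{R}^q$,
\[
\bigg\|\frac{a}{\|a\|}-\frac{b}{\|b\|}\bigg\|^2
\leq\frac{\|a-b\|^2}{\|a\|\,\|b\|}.
\]
\end{lemma}

The second, for the product, isolates the factor $1/e$ of~\cite{CLMM,BBR}.

\begin{lemma}\label{lem:product}
For $0<\varepsilon<1$ and $x,y\in[0,\varepsilon]^m$,
\[
\bigg(\prod_{i=1}^m\sqrt{1-x_i}-\prod_{i=1}^m\sqrt{1-y_i}\bigg)^2
\leq\frac{1}{e(1-\varepsilon)^2}\sum_{i=1}^m\big(\sqrt{x_i}-\sqrt{y_i}\big)^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Fix a color $c$. A frozen child is not in $\Delta$, so it contributes the same
factor, $0$ or $1$, to $w_v(c)$ and to $w'_v(c)$. Deleting these factors cannot
decrease $|\sqrt{w_v(c)}-\sqrt{w'_v(c)}|$. The other children have marginals at
most $1/s$ by~\eqref{eq:union}, so Lemma~\ref{lem:product} gives
\[
\Big(\sqrt{w_v(c)}-\sqrt{w'_v(c)}\Big)^2
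\leq\frac{1}{e(1-1/s)^2}\sum_{i=1}^k
\Big(\sqrt{\pi_{v_i}(c)}-\sqrt{\pi'_{v_i}(c)}\Big)^2.
\]
Now sum over $c$, and apply Lemma~\ref{lem:normalize} to $\sqrt{w_v}$ and
$\sqrt{w'_v}$, whose squared norms are $Z_v,Z'_v\geq s$:
\[
H_v\leq\frac{\big\|\sqrt{w_v}-\sqrt{w'_v}\big\|^2}{\sqrt{Z_vZ'_v}}
\leq\frac{1}{s}\cdot\frac{1}{e(1-1/s)^2}\sum_{i=1}^kH_{v_i}.\qedhere
\]
\end{proof}

\section{Bound on the normalization: proof of Lemma~\ref{lem:normalize}}
\label{sec:normalize}

\begin{proof}[Proof of Lemma~\ref{lem:normalize}]
Since $\|a\|^2+\|b\|^2\geq2\|a\|\|b\|$, we have
\[
\|a-b\|^2\geq 2\|a\|\|b\|-2\langle a,b\rangle
=\|a\|\|b\|\,\bigg\|\frac{a}{\|a\|}-\frac{b}{\|b\|}\bigg\|^2.\qedhere
\]
\end{proof}

\section{Bound on the product: proof of Lemma~\ref{lem:product}}
\label{sec:product}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
On the box $[0,\sqrt{\varepsilon}\,]^m$, let $F(u)=\prod_i\sqrt{1-u_i^2}$. Then
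$\partial_iF=-u_iF/(1-u_i^2)$ and $F^2\leq e^{-\|u\|^2}$. As $te^{-t}\leq1/e$,
\[
\|\nabla F(u)\|^2\leq\frac{\|u\|^2e^{-\|u\|^2}}{(1-\varepsilon)^2}
\leq\frac{1}{e(1-\varepsilon)^2}.
\]
Apply the mean value theorem between $\sqrt{x}$ and $\sqrt{y}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(s-1)^2/s>s-2=q-d-3\geq0.59(d+1)$. Therefore
\[
(d+1)\cdot\frac{s}{e(s-1)^2}\leq\frac{1}{0.59\,e}<U:=(4/5)^2.
\]
Let $\ell_v$ be the distance from $v$ to the nearest vertex of $\Delta$ in
$T_v$, or $\infty$ if there is none. We show, by induction from the leaves,
that $H_v\leq2U^{\ell_v-1}$, where $U^\infty=0$.

If $\ell_v\leq1$, this follows from $H_v\leq2$. If $\ell_v\geq2$ and $v$ is
frozen, then $H_v=0$. Otherwise Theorem~\ref{thm:contraction} applies. Each of
the at most $d+1$ children has $\ell_{v_i}\geq\ell_v-1$, so
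$H_v\leq U\cdot2U^{\ell_v-2}$. This completes the induction.

Finally, $\ell_\rho=\dist(\rho,\Delta)$, and the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:tv}
|\pi_\rho(c)-\pi'_\rho(c)|\leq\tfrac12\|\pi_\rho-\pi'_\rho\|_1
\leq\tfrac12\sqrt{H_\rho}\,\big\|\sqrt{\pi_\rho}+\sqrt{\pi'_\rho}\big\|
\leq\sqrt{H_\rho}.
\end{equation}
The right-hand side is at most
$\sqrt2\,(4/5)^{\ell_\rho-1}\leq2(4/5)^{\ell_\rho}$, and the left-hand side is
at most $1$.
\end{proof}

\section{Fewer colors: an extension to $q\geq d+3$}\label{sec:fewer}

The proof of Theorem~\ref{thm:main} is now complete. We close by showing that
the approach does not depend on having many spare colors. We replace the union
bound by another linear bound and, following an idea of~\cite{CLMM}, attach a
weight to each vertex. The result needs one color fewer than~\cite{CLMM}, and
one more than the optimal bound announced by D'Ambrosio.

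\begin{theorem}\label{thm:fewer}
Let $q\geq d+3$ and $\lambda=1-1/(5q)$. The $q$-colorings of $\Td$ have SSM
with decay rate $\zeta(\ell)=\min\{1,\sqrt{6(d+1)}\,\lambda^{\ell/2-1}\}$.
\end{theorem}

\begin{proof}
For $0\leq x\leq1/3$, put
\[
\theta(x)=\frac{-\ln(1-x)}{x}=\sum_{n\geq0}\frac{x^n}{n+1},\qquad
\kappa(x)=\frac{1}{(1-x)^2\,\theta(x)}.
\]
The function $\theta$ is increasing. So is $\kappa$, because
$(1-x)\theta(x)=1-\sum_{n\geq1}\frac{x^n}{n(n+1)}$ is positive and decreasing.
From $0\leq\theta(x)-1\leq x/(1-x)$ we get
$\theta(x)(2-\theta(x))\geq(1-2x)/(1-x)^2$, that is,
\begin{equation}\label{eq:kappa}
(1-2x)\,\kappa(x)\leq2-\theta(x).
\end{equation}

A non-frozen vertex $v\neq\rho$ has at most $d$ children. So
by~\eqref{eq:union}, the number $x_v:=1/\min\{Z_v,Z'_v\}$ lies in $[1/q,1/3]$,
and it bounds all entries of $\pi_v$ and $\pi'_v$. Define
$R_v:=H_v/(1-2x_v)\leq6$. Suppose that $\ell_v\geq2$. Let $D$ be the set of
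non-frozen children of $v$, and let $R=\max_{u\in D}R_u$, with $R=0$ if $D$ is
empty. We claim that $R_v\leq\lambda R$.

First we sharpen Lemma~\ref{lem:product}. The function
$g(t)=\sqrt{-\ln(1-t^2)}$ satisfies $g'(t)^2=\kappa(t^2)$, and
$\prod_i\sqrt{1-t_i^2}=\exp\big(-\frac12\sum_ig(t_i)^2\big)$. The gradient of
$z\mapsto e^{-\|z\|^2/2}$ has squared norm at most $1/e$. We delete the frozen
children as before, sum over the colors, and use~\eqref{eq:kappa} to obtain
\begin{equation}\label{eq:upper}
e\,\big\|\sqrt{w_v}-\sqrt{w'_v}\big\|^2\leq\sum_{u\in D}\kappa(x_u)H_u
\leq R\sum_{u\in D}\big(2-\theta(x_u)\big).
\end{equation}

Next we bound $Z_v$ from below. At least $q-(d-|D|)\geq|D|+3$ colors appear on
no frozen child of $v$. For each such color $c$, the inequality $ew\geq2+\ln w$
gives
\[
e\,w_v(c)\geq2+\sum_{u\in D}\ln\big(1-\pi_u(c)\big)
\geq2-\sum_{u\in D}\theta(x_u)\pi_u(c).
\]
Summing over these colors yields
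$eZ_v\geq6+\sum_{u\in D}(2-\theta(x_u))$, and the same holds for $Z'_v$. The
last sum in~\eqref{eq:upper} is therefore at most $e/x_v-6$. By
Lemma~\ref{lem:normalize}, and since $6/e>2.2$,
\[
H_v\leq x_v\big\|\sqrt{w_v}-\sqrt{w'_v}\big\|^2\leq(1-2.2x_v)R,
\qquad\text{so}\qquad R_v\leq(1-0.2x_v)R\leq\lambda R.
\]
This proves the claim.

By induction from the leaves, $H_v\leq R_v\leq6\lambda^{\ell_v-1}$ for every
non-frozen $v\neq\rho$. If $\rho$ is not frozen and $\ell_\rho\geq2$, then
Theorem~\ref{thm:contraction}, whose coefficient is at most $2/e<1$, gives
$H_\rho\leq6(d+1)\lambda^{\ell_\rho-2}$. This bound is trivial in the other
cases. Now apply~\eqref{eq:tv}.
\end{proof}

\end{document}
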